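# A free-boundary problem for concrete carbonation in two dimensions: Global existence and the exact $\sqrt t$-law of propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the carbonation model of Aiki and Muntean, with first-order kinetics, in a body of general shape. It is a one-phase Stefan system with a kinetic condition and no surface tension. We prove that in two dimensions it has a global solution starting from an uncarbonated body. Fronts may collide, but they remain sharp, never stop, and obey the kinetic law almost everywhere. The key is an a priori interior cone condition that does not depend on the ratio between the largest and the smallest speed. We then prove the $\sqrt t$-law, with its exact constant, for every asymptotically conical body. In higher dimensions we obtain solutions for as long as the concentration stays away from zero, and the same law for every global solution.

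**Key words.** Free-boundary problem, concrete carbonation, kinetic condition, John domain, global existence, $\sqrt t$-law

**AMS subject classifications.** 35R35, 35B40, 80A22

## 1. Introduction

### 1.1. Background

Carbon dioxide that enters concrete converts its alkaline constituents behind a sharp front. Once the front reaches the steel, corrosion can begin. Predictions of service life therefore rest on the empirical rule that the depth $s(t)$ grows like $\sqrt t$.

For a flat wall, Aiki and Muntean proved well-posedness of a minimal free-boundary model [1] and the bounds $c\sqrt t\le s(t)\le C\sqrt{t+1}$ [2, 3, 4]. Zurek [18] obtained a discrete counterpart. These results are one-dimensional. Real structures have edges, notches and rough surfaces, which raises the question:

*Does the model determine a front for all times in such a body, and does that front follow the $\sqrt t$-law?*

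We answer both parts in two dimensions, that is, for cross-sections of walls, beams and columns.

### 1.2. Carbonation of a body of general shape

Let the concrete occupy an open set $D\subset\mathbb R^n$, $n\ge2$, and let $K=\mathbb R^n\setminus D$ be the atmosphere. The concentrations $u$ and $v$ of CO$_2$ in the air and water of the pores are defined between $\partial D$ and the front $\Gamma(t)$. Let $\nu$ be the normal pointing into the uncarbonated material and $V$ the normal speed. Problem P is

$$u_t-\kappa_1\Delta u=f,\qquad v_t-\kappa_2\Delta v=-f,\qquad f=\beta(\gamma v-u),\tag{1.1}$$
$$u=g,\quad v=h\quad\text{on }\partial D,\qquad \Gamma(0)=\partial D,\tag{1.2}$$
$$V=\alpha u\quad\text{on }\Gamma(t),\tag{1.3}$$
$$-\kappa_1\partial_\nu u=\alpha u+Vu,\qquad-\kappa_2\partial_\nu v=Vv\quad\text{on }\Gamma(t).\tag{1.4}$$

In one dimension this is the system of [3] with reaction order $p=1$ and $s_0=0$.

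Smooth multidimensional fronts with a kinetic condition were studied in [10, 17]. Smoothness cannot be expected to last: fronts collide, and [8] gives evidence of corner formation in the quasi-static problem. The closest global results known to us are those of Su and Burger [16] and of Cardaliaguet, Ley and Monteillet [7] on polymer crystallization. There the heat equation holds in the whole space, and the speed is assumed to lie between two positive constants. From that work we borrow the use of arrival times, extremal curves and interior cones.

In P the diffusion takes place in the unknown rough domain, $u$ need not be continuous at a collision, and the speed has no given lower bound. This permits a feedback. Speeds between $m$ and $M$ could produce fingers of aperture $m/M$, and a thin finger absorbs so much CO$_2$ that $m$ drops further.

We break this loop in three steps. A counting argument shows that collisions affect only a small part of the motion. A planar Liouville argument for time-integrated fluxes then shows that any interior cone condition improves to an almost optimal one. Finally, this geometry forces $u$ to stay positive.

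Section 2 states the results, and Section 3 treats diffusion behind a given front. Sections 4 and 5 prove existence. Section 6 derives the large-time behavior.

## 2. Weak solutions and main results

We describe the front by its arrival time $\tau$. For $t>0$ put
$$\Omega(t)=\{\tau<t\},\qquad\Gamma(t)=\{\tau=t\},\qquad G_T=\{(t,x):\tau(x)<t<T\}.$$
Thus $\Omega(t)$ contains $K$. Define a measure $\mu$ on the graph of $\tau$ by
$$\int\phi\,d\mu=\int_{\{0<\tau<T\}}\phi(\tau(x),x)\,dx .$$
A *test function* is a $\phi\in H^1(G_T)$ with bounded support that vanishes for $x\in K$ and for $t$ near $T$.

**Definition 2.1.** A triplet $\{\tau,u,v\}$ is a weak solution of P on $(0,T)$, $T<\infty$, if (S1)–(S5) hold.

(S1) $\tau:\mathbb R^n\to[0,\infty]$ vanishes exactly on $K$, and $\min(\tau,T)$ is Lipschitz.

(S2) On $G_T$ we have $0<\inf u\le u\le g$ and $0\le v\le h$, with $u=g$, $v=h$ for $x\in K$. The gradients $\nabla u,\nabla v$ are square integrable on bounded subsets of $G_T$.

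(S3) For all test functions,
$$\int_{G_T}(-u\phi_t+\kappa_1\nabla u\cdot\nabla\phi-f\phi)=-\int\phi\,d\mu,\qquad\int_{G_T}(-v\phi_t+\kappa_2\nabla v\cdot\nabla\phi+f\phi)=0.$$

(S4) For a.e. $x$ with $0<\tau(x)<T$, the function $u$ has a limit $\bar u(x)$ at $(\tau(x),x)$, and $\alpha\bar u\,|\nabla\tau|=1$.

(S5) Every $x$ with $0<\tau(x)<T$ is the endpoint of a *ray*. This is a Lipschitz curve $\xi$ on $[0,\tau(x)]$ with $\tau(\xi(t))=t$ and $|\xi'|\le\alpha u^*(\xi)$ a.e., where $u^*(y)$ is the upper limit of $u$ at $(\tau(y),y)$.

A solution is *global* if it is a solution for every $T$.

Condition (S4) is (1.3). By the coarea formula, $d\mu=\alpha\bar u\,d\mathcal H^{n-1}|_{\Gamma(t)}\,dt$, so (S3) is the weak form of (1.1) and (1.4). Condition (S5) is Huygens' principle. It selects the viscosity solution of the eikonal equation and gives $\Gamma(t)=\partial\Omega(t)$.

We use the following assumptions.

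(A1) $\kappa_1,\kappa_2,\alpha,\beta,\gamma,g,h$ are positive constants, and $g=\gamma h$.

(A2) $K\ne\emptyset$, and there are $\theta_K,r_K\in(0,1)$ such that each $x\in K$ has a unit vector $e$ with $B_{\theta_K\sigma}(x+\sigma e)\subset K$ for $0<\sigma\le r_K$.

(A3) There is an open cone $\mathcal C\ne\emptyset,\mathbb R^n$ with vertex $0$ and Lipschitz boundary such that each compact subset of $\mathcal C$ lies in $D/R$, and each compact subset of $\mathbb R^n\setminus\overline{\mathcal C}$ lies in $K/R$, for all large $R$.

Every bounded Lipschitz domain satisfies (A2). Our main result is the following.

**Theorem 2.2.** *Let $n=2$ and assume (A1), (A2). Then P has a global weak solution. Moreover, there are $\lambda_T,r_\varepsilon>0$, depending only on their index and on the constants in (A1), (A2), such that every weak solution on $(0,T)$ satisfies:*

*(i) $u\ge\lambda_T$;*

*(ii) if an arc $\xi|_{[s,t]}$ of a ray has length $\ell\le r_\varepsilon/(1+T)$, then $B_{(1-\varepsilon)\ell}(\xi(s))\subset\Omega(t)$.*

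Property (ii) excludes fingers, cusps and corners pointing into the uncarbonated material.

To state the $\sqrt t$-law, put $a_*=1+1/\gamma$ and $\kappa_*=\kappa_1+\kappa_2/\gamma$. Let $W$, with $0\le W\le gt$, solve the classical Stefan problem in Duvaut's form [9]:
$$a_*W_t-\kappa_*\Delta W=-\mathbf 1_{\{W>0\}}\ \text{ in }(0,\infty)\times\mathcal C,\qquad W=gt\ \text{ for }x\notin\mathcal C.\tag{2.1}$$
Set $\tau_\infty(x)=\inf\{t:W(t,x)>0\}$.

**Theorem 2.3.** *Let $n\ge2$ and assume (A1)–(A3). Then $\tau_\infty$ is continuous, homogeneous of degree two and positive in $\mathcal C$. Every global weak solution satisfies*
$$\tau(x)=\tau_\infty(x)+o(|x|^2)\qquad(|x|\to\infty).$$
*Hence the depth of the front in a unit direction $e\in\mathcal C$ is $(1+o(1))\sqrt{t/\tau_\infty(e)}$. If $\{x_n>b\}\subset D\subset\{x_n>-b\}$ for some $b$, then*
$$\sup_{x\in\Gamma(t)}\Big|\frac{x_n}{\sqrt t}-2\lambda_*\sqrt{\kappa_*/a_*}\Big|\to0,\qquad\text{where }\ \sqrt\pi\,\lambda_* e^{\lambda_*^2}\operatorname{erf}\lambda_*=g+h .$$

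**Theorem 2.4.** *Let $n\ge2$, assume (A1), (A2), and let $0<m<g$. Then P has either a global weak solution with $u\ge m$, or a weak solution on some interval $(0,T_m)$, $T_m>0$, with $\inf u=m$.*

We do not prove uniqueness, global existence for $n\ge3$, or any result for reaction orders $p>1$.

From now on we choose units with $\kappa_1=\alpha=1$. Constants may always depend on $n$ and on the constants in (A1), (A2). Functions on $G_T$ and their gradients are extended by zero. Standard parabolic theory is used as in [12].

## 3. Diffusion behind a given front

Let $\tau$ satisfy (S1), where now $T=\infty$ is allowed. Suppose that each point with $0<\tau<T$ is the endpoint of a curve with $\tau(\xi(t))=t$ and $|\xi'|\le g$. Then a point with $s<\tau\le t<T$ lies within $g(t-s)$ of $\Gamma(s)$, where $\Gamma(0)=\partial K$.

For bounded $F$ and $z_0=z_0(x)$, we say that $z$ solves $L(F,z_0)$ if
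$$\int_{G_T}(-z\phi_t+\nabla z\cdot\nabla\phi-F\phi)=\int z_0\phi\,d\mu\tag{3.1}$$
for all test functions. Local solutions are defined by restricting the support of $\phi$. We call $z_0$ the *entry value*. If $z$ solves $L(F,z_0)$, then $z-k$ solves $L(F,z_0-k)$. By (S3), $u$ solves $L(f,-1)$.

**Lemma 3.1.** *Let $z$ solve $L(F,z_0)$, and let $\Phi$ be convex with Lipschitz derivative. Let $\zeta\ge0$ be Lipschitz with compact support in $\{t<T\}$, and assume $\Phi(z)\zeta=\Phi'(z)\zeta=0$ for $x\in K$. Then*
$$\int_{G_T}\big(-\Phi(z)\zeta_t+\nabla z\cdot\nabla(\Phi'(z)\zeta)-F\Phi'(z)\zeta\big)\le\int\big(\Phi(z_1)+\Phi'(z_1)(z_0-z_1)\big)\zeta\,d\mu\tag{3.2}$$
*with $z_1=z_0$. If $z$ is bounded, one may take any bounded measurable $z_1$ such that, for a.e. $x$, either $z_1(x)=z_0(x)$ or $\Phi'(z(t,x))\to\Phi'(z_1(x))$ as $t\downarrow\tau(x)$.*

*Proof.* We use the device of Alt and Luckhaus [5]. Since the domain grows, $\phi=\varepsilon^{-1}\int_t^{t+\varepsilon}\Phi'(z)\zeta$ is a test function. Put $z=z_1$ for $t<\tau(x)$. For fixed $x$, convexity gives
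$$-\int_\tau^T z\phi_t\,dt-z_1\phi(\tau)=\int_\tau^T\frac{z(t)-z(t-\varepsilon)}{\varepsilon}\Phi'(z)\zeta\,dt\ge\int_\tau^T\frac{\Phi(z(t))-\Phi(z(t-\varepsilon))}{\varepsilon}\zeta\,dt .$$
The last expression tends to $-\int_\tau^T\Phi(z)\zeta_t\,dt-\Phi(z_1)\zeta(\tau)$. The remaining term $(z_0-z_1)\phi(\tau)$ tends to $(z_0-z_1)\Phi'(z_1)\zeta(\tau)$. ∎

The same proof applies to $v$. Adding the two inequalities, we find that solutions of (S3) satisfy
$$\begin{aligned}\int_{G_T}\Big(&-\big(\Phi(u)+\tfrac1\gamma\Phi(\gamma v)\big)\zeta_t+\nabla u\cdot\nabla(\Phi'(u)\zeta)+\kappa_2\nabla v\cdot\nabla(\Phi'(\gamma v)\zeta)\\&+\beta(u-\gamma v)\big(\Phi'(u)-\Phi'(\gamma v)\big)\zeta\Big)\le\int\big(\Phi(z_1)-\Phi'(z_1)(1+z_1)+\tfrac1\gamma\Phi(0)\big)\zeta\,d\mu .\end{aligned}\tag{3.3}$$
Here $z_1=-1$, or $z_1=\bar u$ if this limit exists.

Existence for the linear problems follows from Lions' version of the Lax–Milgram theorem [13], which requires coercivity only on test functions. With the weight $e^{-|x|-\Lambda t}$ and $\Lambda$ large, the form in (3.1) is coercive, because integration by parts in $t$ produces a positive $\mu$-integral.

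Thus, for each open $U\subset D$, the problem $L(F,z_0)$ has a solution in $U$ that vanishes outside $U$. Lemma 3.1 gives uniqueness and comparison. For bounded $U$ it also gives
$$\|z(t)\|_{L^1}\le\|z_0\|_{L^1}+\|F\|_{L^1}.\tag{3.4}$$
Likewise, (S3) has a unique bounded solution equal to $(g,h)$ on $K$. It satisfies $-1\le u,\gamma v\le g$, and $v\ge0$ if $u\ge0$.

We next introduce a local John condition. An open set $\Omega$ has property $J(\theta,r)$ if each of its points is the starting point of a 1-Lipschitz path $y:[0,r]\to\Omega$ with $B_{\theta\sigma}(y(\sigma))\subset\Omega$ for all $\sigma$. This implies $J(\theta/L,Lr)$ for $L\ge1$.

**Lemma 3.2.** *If $\Omega$ has property $J(\theta,r)$ and $s\le\rho\le r$, then*
$$\|\phi\|_{L^{2n/(n-1)}(\Omega)}\le C\rho^{1/2}\big(\|\nabla\phi\|_{L^2(\Omega)}+\rho^{-1}\|\phi\|_{L^2(\Omega)}\big),\tag{3.5}$$
$$|\{x\in B_\rho(x_0):\operatorname{dist}(x,\partial\Omega)\le s\}|\le C\rho^n(s/\rho)^\delta .\tag{3.6}$$
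*Here $C$ and $\delta\in(0,1)$ depend on $\theta$, and one can have $\delta\to1$ as $\theta\to1$. Estimate (3.6) also holds for $\partial K$, with $\theta=\theta_K$ and $r=r_K$.*

*Proof.* Poincaré's inequality on a chain of balls along the path gives Reshetnyak's estimate [15],
$$|\phi(x)|\le C\int_{\Omega\cap B_{2\rho}(x)}\big(|\nabla\phi|+|\phi|/\rho\big)|x-y|^{1-n}\,dy .$$
Young's convolution inequality then yields (3.5).

Every ball of radius $\rho$ contains a ball of radius $\theta\rho/4$ that misses $\partial\Omega$, and the same holds for $\partial K$. Repeated subdivision of cubes gives (3.6).

Now let $\theta=1-\varepsilon$ and $A=\{y\in\overline B_{2\rho}(x_0):B_{\theta\rho}(y)\subset\Omega\}$. On $\partial\Omega\cap B_\rho(x_0)$ the distance to $A$ lies in $[\theta\rho,\rho]$. By Kneser's inequality [11], $\sigma^{-n}|A+B_\sigma|$ is nonincreasing in $\sigma$. Hence the $\varepsilon\rho$-neighborhood of $\partial\Omega\cap B_\rho(x_0)$ has measure at most $C_n\varepsilon\rho^n$. So this set is covered by $C_n\varepsilon^{1-n}$ balls of radius $\varepsilon\rho$. Iteration gives $\delta=1-\log C_n/\log(1/\varepsilon)$. ∎

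For the rest of this section, $\Omega(t)$ has property $J(\theta,r_0)$ for $0<t<T$, with $\theta\le\theta_K$ and $r_0\le r_K$. Constants may depend on $\theta$, but **not on the Lipschitz constant of $\tau$**. For $E\subset D$ put
$$Q_\rho(t,x)=G_T\cap\big((t-\rho^2,t+\rho^2)\times B_\rho(x)\big),$$
$$E_\rho(t,x)=\{y\in E\cap B_\rho(x):|\tau(y)-t|<\rho^2,\ \tau(y)<T\},\qquad\mu_E(\rho)=\sup_{t,x}\rho^{-n}|E_\rho(t,x)| .$$
The set $E_\rho(t,x)$ lies within $2g\rho^2$ of $\Gamma((t-\rho^2)_+)$. Therefore
$$\mu_E(\rho)\le C\rho^\delta\qquad(\rho\le r_0).\tag{3.7}$$

**Lemma 3.3.** *Let $z$ be a bounded solution of $L(F,z_0)$ in $Q_\rho=Q_\rho(t,x)$, $\rho\le r_0$, with $z\le0$ on $K$. Suppose that $F\le F_0$ on $\{z>0\}$ and $z_0\le a_0$, where $F_0,a_0\ge0$. Let $E\subset D$ be such that, for a.e. $y\in D_\rho(t,x)\setminus E$, we have $z(t',y)\le0$ for $t'$ near $\tau(y)$. Then*
$$\sup_{Q_{\rho/2}}z\le C\Big(\rho^{-n-2}\int_{Q_\rho}z_++\rho^2F_0+a_0\sum_{j\ge0}\mu_E(2^{-j}\rho)\Big).$$
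*One may always take $E=D$, and the sum is at most $C\rho^\delta$.*

*Proof.* First let $F_0=a_0=0$. By (3.2), the truncations $(z-k)_+$, $k\ge0$, satisfy the usual energy inequalities. With (3.5), De Giorgi's iteration bounds the supremum by the $L^2$ mean of $z_+$. The usual interpolation replaces this by the $L^1$ mean.

In general, let $\Pi\ge0$ solve $L(0,\mathbf 1_{E_\rho(t,x)})$ in $D\cap B_\rho(x)$ and vanish elsewhere. The preceding argument applies to $z-a_0\Pi-F_0(t'-t+\rho^2)$, where $t'$ is the time variable. Indeed, its entry value is nonpositive on $E$, and off $E$ we take $z_1=0$ in (3.2).

It remains to bound $\Pi$ at a point $P\in Q_{\rho/2}$. Put $\rho_j=2^{-j}\rho$ and split $E_\rho(t,x)$ into
$$E^0=E_\rho(t,x)\setminus E_{\rho_1}(P),\qquad E^j=E_{\rho_j}(P)\setminus E_{\rho_{j+1}}(P)\quad(j\ge1).$$
Only finitely many of these sets are nonempty. Write $\Pi=\sum\Pi_j$ accordingly. Since $\Pi_j$ solves $L(0,0)$ in $Q_{\rho_{j+1}}(P)$, the first case and (3.4) give $\Pi_j(P)\le C\rho_j^{-n}|E^j|\le C\mu_E(\rho_j)$. ∎

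Oscillations need not decay where two parts of the carbonated zone meet. The next lemma shows that such meetings cannot happen all the time.

**Lemma 3.4.** *There is $N=N(\theta)$ with the following property. Let $r\le r_0$, $\rho=\sigma r$ with $\sigma\le1/8$, and $B_{22r}(x_0)\subset D$. Let $0<t_0\le\dots\le t_N\le T$, and let $x_1,\dots,x_N\in\overline B_r(x_0)$ satisfy $B_{3\rho}(x_j)\subset\Omega(t_j)$. Then there is an index $j$ such that*
$$\operatorname*{osc}_{Q_{\rho/4}(t,x)}z\le(1-\eta)\operatorname*{osc}_{Q_{20r}(t,x)}z+Cr^\delta\tag{3.8}$$
*whenever $x\in\overline B_{\rho/4}(x_j)$, $t_{j-1}+100r^2\le t\le t_j$, and $z$ solves $L(F,z_0)$ in $Q_{20r}(t,x)$ with $|z|,|F|,|z_0|\le1$. The constants $\eta>0$ and $C$ depend on $\theta$ and $\sigma$.*

*Proof.* Let $d_t$ be the distance to the complement of $\Omega(t)$. Fix a $\theta r/4$-net $Z$ of $\overline B_{3r}(x_0)$ with $\#Z\le C\theta^{-n}$. Call two points of $Z$ *linked at time $t$* if a path in $\overline B_{3r}(x_0)$ joins them with $d_t\ge\theta\rho$. Links are never lost. Hence, with $N=(\#Z)^2+1$, there is a $j$ for which the links at $t_{j-1}$ and $t_j$ coincide.

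Put $t'=t-100r^2$. Take two points of $\Omega(t')\cap B_\rho(x_j)$, their John paths $y_1,y_2$ in $\Omega(t')$, and net points near $y_1(r),y_2(r)$. These net points are linked at time $t_j$, through $y_1([\rho,r])$, the segment $[y_1(\rho),y_2(\rho)]\subset B_{2\rho}(x_j)$, and $y_2([\rho,r])$. So they are already linked at time $t'$.

Consequently there is a point $y_*$ such that every $x'\in B_\rho(x_j)$ with $d_{t'}(x')\ge\varepsilon\rho$ is joined to $y_*$ in $\overline B_{3r}(x_0)$ by a path with $d_{t'}\ge\theta\varepsilon\rho/2$. Here $\varepsilon\in(0,1)$ is arbitrary.

Let $\omega$ be the oscillation on $Q_{20r}(t,x)$ and $\tilde z=z-\inf z$. Replacing $z$ by $-z$ if necessary, we have $\tilde z(t-50r^2,y_*)\ge\omega/2$. The interior Harnack inequality gives
$$\tilde z\ge k:=\eta_\varepsilon\omega-C_\varepsilon r^2$$
at all points of $Q_\rho(t,x_j)$ with $d_{t'}\ge\varepsilon\rho$. (If $\Omega(t')\cap B_\rho(x_j)$ is empty, this is vacuous.) We may assume $k>0$.

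The other points of $Q_\rho(t,x_j)$ lie within $\varepsilon\rho+101gr^2$ of $\Gamma(t')$. By (3.6) and Lemma 3.3,
$$k-\tilde z\le Ck\varepsilon^\delta+Cr^\delta\quad\text{on }Q_{\rho/2}(t,x_j).$$
Choosing $C\varepsilon^\delta\le1/2$ proves (3.8). ∎

**Lemma 3.5.** *Let $(u,v)$ be the bounded solution of (S3). For each $d>0$ there are $C,a>0$, depending on $\theta,r_0,d$, such that for every unit ball $B$ and every $\sigma\le1$,*
$$\int_{\{x\in B:\ \operatorname{dist}(x,K)\ge d,\ \tau(x)<T\}}\operatorname*{osc}_{Q_\sigma(\tau(x),x)}u\;dx\le C\sigma^a .$$
*In particular, the limit $\bar u(x)$ exists almost everywhere.*

*Proof.* Consider a small cube $S$ with center $x_0$ and side $2r$, at distance at least $d/2$ from $K$. Let $\omega(S)$ be the supremum of $\operatorname{osc}_{Q_{20r}(\tau(x),x)}u$ over $x\in S$ with $\tau(x)<T$, or zero if there is no such $x$. Divide $S$ into $M^n$ equal cubes $S'$. Always $\omega(S')\le\omega(S)$. We claim that, for a fixed large $M$, one of them satisfies
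$$\omega(S')\le(1-\eta)\omega(S)+Cr^\delta .$$

Put $r_j=r(1-\frac{j}{2N})$ and $t_j=\min_{\overline B_{r_j}(x_0)}\tau$. If $t_N\ge T$, a central cube has $\omega(S')=0$.

Otherwise apply the John property at a point where $t_j$ is attained. This gives a ball $B_{3\rho}(x_j)\subset\Omega(t_j)\cap B_{r_{j-1}}(x_0)$ with $3\rho=\theta r/(4N)$. On this ball $\tau\ge t_{j-1}$. Since the speed is at most $g$, every $x\in B_\rho(x_j)$ satisfies
$$t_{j-1}+2\rho/g\le\tau(x)\le t_j .$$
For small $r$, Lemma 3.4 therefore applies at $(\tau(x),x)$ for all $x$ in one of the balls $B_{\rho/4}(x_j)$. This proves the claim.

It follows that the average of $\omega$ over successive generations of cubes decays geometrically, which is the assertion. ∎

## 4. Appearance of the front

The aim of this section is to prove Theorem 2.4. For $0<m<g$, let P$_m$ be the problem obtained by replacing $\bar u$ and $u^*$ in (S4), (S5) by their maxima with $m$. In (S2) we then only require $-1\le u,\gamma v\le g$. A weak solution of P solves P$_m$ for small $m$. A solution of P$_m$ with $u\ge m$ solves P.

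We say that $H(\theta,r)$ holds if
$$B_{\theta\ell}(\xi(s))\subset\Omega(t)\quad\text{for every arc }\xi|_{[s,t]}\text{ of a ray with length }\ell\le r .$$
We record three facts.

(H1) If $\min(\tau,T)$ is $1/m$-Lipschitz, then $H(m/g,\infty)$ holds, because $t-s\ge\ell/g$.

(H2) $H(\theta,r)$ implies $H(\theta/2,2r)$. It suffices to use the first half of the arc.

(H3) $H(\theta,r)$ with $r\le r_K$ implies $J(\theta\theta_K/3,r)$ for each $\Omega(t)$.

For (H3), run the ray backwards. If it reaches $K$ after a length $\ell<r$, continue along the direction in (A2). After a further length $\sigma$, the distance to the complement of $\Omega(t)$ is at least $\max(\theta\ell-\sigma,\theta_K\sigma)\ge\theta\theta_K(\ell+\sigma)/3$.

**Lemma 4.1.** *Let $\varepsilon_k\to0$. Let $\tau_k$ satisfy (S1) with Lipschitz constant $1/m$, and let $(u_k,v_k)$ be the corresponding bounded solution of (S3). Let $c_k^-(x)$ and $c_k^+(x)$ be the infimum and supremum of $\max(u_k,m)$ over $Q_{\varepsilon_k}(\tau_k(x),x)$. Suppose that $|\nabla\tau_k|\le1/c_k^-$ a.e. on $\{0<\tau_k<T\}$, and that (S5) holds with the bound $|\xi'|\le c_k^+(\xi)$. Then a subsequence converges to a solution of P$_m$ on $(0,T)$.*

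*Proof.* Along a subsequence, $\min(\tau_k,T)$ converges locally uniformly. The limit vanishes only on $K$, because $\tau_k\ge\min(T,\operatorname{dist}(\cdot,K)/g)$.

By (3.3) and interior estimates, $(u_k,v_k)$ converges boundedly and a.e., and the gradients converge weakly in $L^2_{\rm loc}$. A test function for the limit front, reflected in $t$ across its graph, is admissible for every $k$. Hence (S3) passes to the limit.

By (H1) and (H3), Section 3 applies uniformly in $k$. Fix $x$ with $0<\tau(x)<T$ and a small $\rho$. Let $k_-$ and $k_+$ be the infimum and supremum of $u$ on $Q_\rho(\tau(x),x)$. Lemma 3.3, applied to $u_k-k_+$ and $k_--u_k$, gives
$$k_--C\rho^\delta-o(1)\le u_k\le k_++C\rho^\delta+o(1)$$
in a neighborhood of $(\tau(x),x)$ that does not depend on $k$.

The upper bound and the Arzelà–Ascoli theorem give (S5). The lower bound gives $|\nabla\tau|\le1/\max(\bar u,m)$ wherever $\nabla\tau$ and $\bar u$ exist. At such a point, differentiating $\tau(\xi(t))=t$ at the end of the ray gives the opposite inequality. By Lemma 3.5 and Rademacher's theorem, almost every point is of this kind. ∎

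**Lemma 4.2.** *Problem P$_m$ has a solution on $(0,\infty)$.*

*Proof.* For a continuous $c:\mathbb R^n\to[m,g]$, let $\tau(x)$ be the least value of $\int ds/c$ over paths from $K$ to $x$. Then $|\nabla\tau|\le1/c$. Minimizing paths can be parametrized so that $\tau(\xi(t))=t$ and $|\xi'|=c(\xi)$.

Solve (S3) for this $\tau$. Let $(\mathcal S_\varepsilon c)(x)$ be the mean of $\max(u,m)$ over $(\tau(x)+\varepsilon,\tau(x)+2\varepsilon)\times B_{m\varepsilon}(x)\subset G_\infty$. The functions $\mathcal S_\varepsilon c$ take values in $[m,g]$ and have a common Lipschitz constant.

The map $\mathcal S_\varepsilon$ is continuous under locally uniform convergence. This follows from the passage to the limit in (S3) just described and from uniqueness for the linear problem. The Schauder–Tychonoff theorem gives a fixed point. Let $\varepsilon\to0$ and use Lemma 4.1. ∎

**Lemma 4.3.** *For a solution of P$_m$, the function $t\mapsto\inf_{G_t}u$ is continuous. There are $t_*,C,a>0$, independent of $m$ and of the solution, such that*
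$$\inf_{G_t}u\ge g-Ct^a\ge g/2\qquad(0<t\le t_*).\tag{4.1}$$

*Proof.* Let $k=\inf_{G_t}u$, with $k=g$ if $t=0$. Apply Lemma 3.3 to $k-u$ on $G_{t+\varepsilon}$ with $\rho=\varepsilon^{1/4}$. It gives $u\ge k-C\varepsilon^{\delta/4}$ there, with constants depending on $m$. This proves continuity.

As long as $u\ge g/2$, property $H(1/2,\infty)$ holds and the constants no longer depend on $m$. Taking $t=0$ gives (4.1). ∎

In particular, if $t\le\min(t_*,T)$, then
$$\tau(x)\ge t\ \Longrightarrow\ \operatorname{dist}(x,K)\ge gt/2 .\tag{4.2}$$

**Proof of Theorem 2.4.** Take the solution from Lemma 4.2 and stop it when $\inf_{G_t}u$ first equals $m$, if that ever happens. ∎

## 5. Global existence in the plane

Let $\{\tau,u,v\}$ be a weak solution of P on $(0,T)$. No constant in this section depends on $\inf u$. The proof of Theorem 2.2 rests on four lemmas.

Let $y$ be bounded on $G_T$, with locally square integrable gradient and a limit $\bar y$ as $t\downarrow\tau$. Multiplying by cutoffs in $t-\tau(x)$ shows that its distributional gradient is $D_xy=\nabla y-\bar y\,\nabla\tau\,\mu$. Even without a limit, the same argument and (S4) give
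$$|D_xy-\nabla y|\le\frac{\limsup_{t\downarrow\tau}|y|}{\bar u}\,\mu .\tag{5.1}$$

For a time interval $I$ put
$$w_I=\int_Iu\,dt,\qquad X_I=\int_I\nabla u\,dt .$$
The function $w_I$ is continuous in $D$. By (5.1) and (S3), it belongs to $H^1_{\rm loc}(D)$ and
$$|\nabla w_I-X_I|\le\mathbf 1_{\{\tau\in I\}},\qquad|\operatorname{div}X_I|\le C(1+|I|)\quad\text{in }D.\tag{5.2}$$

**Lemma 5.1** (any $n$). *If $I\subset[0,\tau(x)]$, $B_{2\rho}(x)\subset D$ and $\rho(1+|I|)\le1$, then $w_I\le C\rho$ in $B_\rho(x)$.*

*Proof.* By (5.2), $\Delta w_I=q+\operatorname{div}Y$ with $|q|\le C/\rho$ and $|Y|\le1$. Taking Newtonian potentials on $B_{2\rho}(x)$, we write $w_I$ as a harmonic function plus a function bounded by $C\rho$. Since $w_I\ge0$ and $w_I(x)=0$, Harnack's inequality gives the claim. ∎

The next lemma is the only step that requires $n=2$. We assume $n=2$ for the rest of the section.

**Lemma 5.2.** *Given $\theta,\varepsilon,d>0$, there is $r_*>0$ with the following property. Suppose that $H(\theta,r)$ holds with $r(1+T)\le r_*$. If $t=\tau(x)<T$ and $\operatorname{dist}(x,K)\ge d$, then*
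$$\|X_{I_0}\|_{L^1(B_{3r}(x))}\le\varepsilon r^2\quad\text{for every interval }I_0\subset[0,t].$$

*Proof.* All balls are centered at $x$, and cylinders are cut off at time $t$. For $L\ge2$ put
$$S_L(t')=r^2+\sup_{Q_{2Lr}(t',x)}u,\qquad b(t')=\|\nabla u(t')\|_{L^2(B_{Lr})}.$$
Since $u$ has a negative entry value, Lemma 3.3 gives $S_L(t')\le C_L\big(r^{-4}\int_{Q_{4Lr}(t',x)}u+r^2\big)$. The energy inequality gives $\int_{Q_{Lr}(t',x)}|\nabla u|^2\le C_Lr^2S_L(t')^2$. Integrating in $t'$ and using Lemma 5.1, we obtain, for small $r_*$,
$$\int_0^t(S_L+b)\,dt'\le C_Lr .\tag{5.3}$$

Bisect $I_0$ repeatedly with respect to the measure $(S_L+b)\,dt'$. Let $I^-$ and $I^+$ be the earlier and later halves of $I$, and write $\|\cdot\|$ for the norm of $L^2(B_{Lr})$. For $I$ in the $k$-th generation $\mathcal I_k$, both $\|X_I\|$ and $\sup_{B_{Lr}}w_I$ are at most $C_L2^{-k}r$. The parallelogram identity gives
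$$\sum_{k<N}2^k\sum_{I\in\mathcal I_k}\|X_{I^+}-X_{I^-}\|^2\le2^N\sum_{I\in\mathcal I_N}\|X_I\|^2\le C_Lr^2 .$$
Hence for every $N$ there is $k<N$ with
$$\sum_{I\in\mathcal I_k}\|X_{I^+}-X_{I^-}\|\le C_LrN^{-1/2}.\tag{5.4}$$

Let $L\ge9$. Take a logarithmic cutoff $\psi$ with $\psi=1$ on $B_{3r}$, $\psi=0$ outside $B_{Lr}$, and $\int|\nabla\psi|^2\le C/\log L$. For $I\in\mathcal I_k$ put $c_k=2^{-k}r$ and $\omega_I=c_k+w_{I^+}$.

The field $X_{I^-}$ vanishes outside the region carbonated before $I^+$ begins. In that region $\nabla\omega_I=X_{I^+}$ by (5.2). Testing $\operatorname{div}X_{I^-}$ with $\psi^2/\omega_I$ therefore gives
$$\int\frac{\psi^2X_{I^-}\cdot X_{I^+}}{\omega_I^2}\le2\int\frac{\psi\nabla\psi\cdot X_{I^-}}{\omega_I}+\frac{C(1+T)L^2r^2}{c_k}.$$
Write $X_{I^+}=X_{I^-}+(X_{I^+}-X_{I^-})$ and apply the Cauchy–Schwarz inequality. This yields
$$\Big\|\frac{X_I}{\omega_I}\Big\|_{L^2(B_{3r})}\le\frac{C}{\sqrt{\log L}}+\frac{C}{c_k}\|X_{I^+}-X_{I^-}\|+C_{L,N}\sqrt{(1+T)r}.$$

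We have $\sup_{B_{3r}}\omega_I\le C_Lc_k$. Moreover, (5.3) with $L=2$ gives $\sum_I\sup_{B_{3r}}\omega_I\le Cr$, with $C$ independent of $L$. Summing over $I$ and using (5.4), we get
$$r^{-2}\|X_{I_0}\|_{L^1(B_{3r})}\le\frac{C}{\sqrt{\log L}}+\frac{C_L}{\sqrt N}+C_{L,N}\sqrt{r_*}.$$
Choose $L$, then $N$, then $r_*$. ∎

**Lemma 5.3.** *Given $\theta,\varepsilon\in(0,1)$, there is $r_*>0$ such that $H(\theta,r)$ with $r(1+T)\le r_*$ implies $H(1-\varepsilon,r)$.*

*Proof.* Since $r$ may be decreased, consider an arc $\xi|_{[s,t]}$ of length exactly $r$. If $t$ is so small that (4.1) gives $u\ge(1-\varepsilon)g$ on $G_t$, we use (H1). Otherwise, by (4.2), $x=\xi(t)$ has distance at least $d(\varepsilon)>0$ from $K$.

We cut off cylinders at time $t$. It suffices to prove the claim with $C\varepsilon$ in place of $\varepsilon$, where $C$ depends only on $\theta$.

*Step 1: small oscillation along most of the arc.* Divide a subarc of length $r'$ into $N$ equal parts by times $t_0<\dots<t_N$. By $H(\theta,r)$, Lemma 3.4 applies with radius $r'$, with $x_j=\xi(t_{j-1})$ and $\rho=\theta r'/(3N)$. For small $r_*$, it gives (3.8) at $(t',\xi(t'))$ along the piece lying between arclengths $\rho/8$ and $\rho/4$ after some $x_j$.

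Fix an integer $M\ge80r'/\rho=240N/\theta$ and divide the subarc into $M$ equal parts. On at least one part, passing from radius $20r'$ to $20r'/M$ reduces oscillations as in (3.8).

Iterate this $k$ times, starting from the whole arc, and put $\varrho=rM^{-k}$. With respect to normalized arclength, the number of reductions is bounded below by a binomial variable with parameters $k$ and $1/M$. Choose $k$ large and then $r_*$ small. Then $\varrho\le\varepsilon r$, and outside a set of arclength $\varepsilon r$ we have
$$\operatorname*{osc}_{Q_{20\varrho}(t',\xi(t'))}z\le\varepsilon\sup_{Q_{20r}(t',\xi(t'))}|z|\quad\text{for all bounded solutions }z\text{ of }L(0,0).\tag{5.5}$$

*Step 2: the length is controlled by $w$.* Fix $t'$ and put $Q=Q_{50r}(t',x)$ and $E=D_{50r}(t',x)$. Let $\Pi$ solve $L(-f\mathbf 1_Q,\mathbf 1_E)$ in $B_{50r}(x)$ and vanish elsewhere. Then $z=u+\Pi$ solves $L(0,0)$ in $Q$. Also $\Pi\ge-Cr^2$, and $\|\Pi\|_{L^1}\le|E|+Cr^4$ at each time. Lemma 3.3 gives
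$$\sup_{Q_{25r}(t',x)}|z|\le CS(t'),\qquad S(t')=r^{-4}\int_Qu+r^{-2}|E|+r^2 .$$
Fubini's theorem and Lemma 5.1 give $\int_s^tr^{-2}|E|\,dt'\le Cr^2$ and $\int_s^tS\,dt'\le Cr$.

Let $I_i=[s_i,s_{i+1}]$, $0\le i<M^k$, be the time intervals of the arcs of length $\varrho$. Write $\langle\cdot\rangle_y$ for the mean over $B_{\theta\varrho}(y)$. By $H(\theta,r)$,
$$B_{\theta\varrho}(\xi(s'))\subset\Omega(s_i)\qquad(s\le s'\le s_{i-1},\ i\ge1).\tag{5.6}$$
For a.e. $t'\in I_i$, $i\ge1$, at which (5.5) holds, (S5) now gives
$$|\xi'(t')|\le\sup_{Q_{20\varrho}(t',\xi(t'))}z+Cr^2\le\langle u(t')\rangle_{\xi(s_{i-1})}+C\varepsilon S(t')+C_\varepsilon(r^{-2}|E|+r^2).$$
Integrating and using $u\ge0$, we obtain, for small $r_*$,
$$(1-C\varepsilon)r\le\sum_{i\ge1}\langle w_{I_i}\rangle_{\xi(s_{i-1})}.\tag{5.7}$$

*Step 3: conclusion.* By Lemma 5.2 we may assume that
$$\|X_I\|_{L^1(B_{3r}(x))}\le\varepsilon M^{-k}|B_{\theta\varrho}|\quad\text{for all intervals }I\subset[0,t].$$
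On the balls in (5.6) we have $\nabla w_{I_i}=X_{I_i}$. Sliding the ball back along the ray to $\xi(s)$ therefore changes each term of (5.7) by at most $\varepsilon M^{-k}r$. Hence
$$\langle w_{[s,t]}\rangle_{\xi(s)}\ge(1-C\varepsilon)r .$$

Let $x'\in B_r(\xi(s))\setminus\Omega(t)$. Lemma 5.1 gives $\langle w_{[s,t]}\rangle_{x'}\le C\varepsilon r$. By (5.2), sliding the ball from $\xi(s)$ to $x'$ changes the mean by at most $(1+\varepsilon)|x'-\xi(s)|$. Thus $|x'-\xi(s)|\ge(1-C\varepsilon)r$. ∎

We can now prove **Theorem 2.2 (ii)**. By (H1) and Lemma 5.3, $H(1/2,r)$ holds for some very small $r$, which may depend on $\inf u$. Then $H(1/4,2r)$ holds by (H2), and Lemma 5.3 restores $H(1/2,2r)$. We repeat this until $r(1+T)$ reaches a fixed multiple of $r_*(1/4,1/2)$, which does not depend on the solution. One more application of Lemma 5.3 gives (ii).

**Lemma 5.4.** *There is $\lambda_T>0$, which we may take nonincreasing in $T$, such that $u\ge\lambda_T$.*

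*Proof.* Constants may now depend on an upper bound for $T$. Fix $r_1\le\min(r_K,1/g)$ such that $H(1/2,r_1)$ holds. Let $\delta$ be the corresponding exponent in (3.6) and (3.7).

*Step 1: an interior bound.* We claim that there are $c_1>0$ and $q\ge1$ with
$$u(t,x)\ge c_1d^{\,q}\quad\text{if }d\le r_1\text{ and }B_d(x)\subset\Omega(t-d^2).\tag{5.8}$$

Apply (3.2) to $g-u$, with $\Phi$ approximating the positive part. This shows that $u_t-\Delta u+\beta u\ge0$ in $G_T$, also across $\partial K$. Comparison with the heat kernel of a ball gives
$$\inf_{B_{2\varrho}(y)}u(t'+\varrho^2)\ge\frac{c}{|B_\varrho|}\int_{B_\varrho(y)}u(t')\qquad\text{if }B_{4\varrho}(y)\subset\Omega(t'),\ \varrho\le1.\tag{5.9}$$

Let $y(\sigma)$, $0\le\sigma\le\ell\le gT$, be the ray of $x$, run backwards by arclength. Property $H(1/2,r_1)$ shows that the ball of radius $\min(\sigma,r_1)/4$ about $y(\sigma)$ lies in $\Omega(t-d^2-\sigma/(2g))$. For $\sigma\le d/2$ we also have $B_{d/2}(y(\sigma))\subset\Omega(t-d^2)$.

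Put $\sigma_0=0$, $\varrho_i=\min(\sigma_i+d,r_1)/64$ and $\sigma_{i+1}=\min(\ell,\sigma_i+\varrho_i)$. The two inclusions allow us to apply (5.9) to $B_{\varrho_i}(y(\sigma_i))$ at time $t-\sum_{j=1}^i\varrho_j^2$. The chain has at most $C(1+\log(1/d))$ members. Its last ball is centered in $K$, so the mean of $u$ over it is at least $c$ by (A2). This proves (5.8).

*Step 2: the front absorbs little where $u$ is small.* For small $\rho$ put
$$\lambda=c_1\rho^{2q},\qquad E=\{x:\ t_*/2\le\tau(x)<T,\ \bar u(x)\le\lambda\}.$$
We claim that
$$\sum_{j\ge0}\mu_E(2^{-j}\rho)=o(\lambda)\qquad(\rho\to0),\tag{5.10}$$
uniformly over all solutions. By (3.7), the radii below $\lambda^{2/\delta}$ contribute at most $C\lambda^2$.

Let $\lambda^{2/\delta}\le\varrho\le\rho$, and put $\sigma=\lambda^A$ with a large fixed $A\ge2/\delta$. By (4.2), Lemma 3.5 and Chebyshev's inequality, the points $x\in E$ with $\operatorname{osc}_{Q_\sigma(\tau(x),x)}u>\lambda$ have measure at most $C\lambda^{2+4/\delta}$ in each unit ball.

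For every other $x\in E$, the ray has speed at most $2\lambda$ during the last time interval of length $\sigma^2$. So $x$ lies within $2\lambda\sigma^2$ of a front $\Gamma(i\sigma^2)$ with $i\in\mathbb N$ and $t_*/4\le i\sigma^2<T$. At most $4\varrho^2/\sigma^2$ values of $i$ occur in a cylinder of radius $\varrho$.

For $t\ge t_*/4$, Theorem 2.2 (ii) implies that $\Omega(t)$ has property $J(\theta,r)$ with $\theta$ as close to $1$ as we wish and $r=r(\theta,T)$. Indeed, we run the ray backwards and stop on reaching $K$, which is far from $\Gamma(t)$ by (4.2). Thus (3.6) holds with any exponent $1-\varepsilon$, once $\rho$ is small. It follows that
$$\mu_E(\varrho)\le C\lambda^2+C_\varepsilon\frac{\varrho^2}{\sigma^2}\Big(\frac{\lambda\sigma^2}{\varrho}\Big)^{1-\varepsilon}\le C\lambda^2+C_\varepsilon\varrho\,\lambda^{1-(2A+1)\varepsilon}.$$
Choose $(2A+1)\varepsilon\le1/(4q)$. The sum in (5.10) is then at most $C\lambda^2\log(1/\lambda)+C\lambda\rho^{1/2}$, as claimed.

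*Step 3: conclusion.* Let $t\ge t_*$, and apply Lemma 3.3 to $z=\lambda-u\le\lambda$ in $Q_\rho(t,x)$, with the set $E$. Its source is $-f$, which is at most $\beta\lambda$ where $z>0$. By (5.8) with $d=\rho^2$, the function $z$ is positive only within $C\rho^2$ of $\Gamma(t-2\rho^2)$. Hence
$$\lambda-u(t,x)\le C\lambda\rho^\delta+C\lambda\rho^2+o(\lambda)\le\lambda/2$$
for a sufficiently small $\rho$ that does not depend on the solution. For $t\le t_*$ we use (4.1). ∎

### 5.1. Proof of Theorem 2.2

The estimates (i) and (ii) have been proved. Let $\{\tau_k,u_k,v_k\}$ solve P$_{m_k}$ on $(0,\infty)$, with $m_k\to0$.

If $m_k<\lambda_T$, then $\inf_{G_t}u_k$ cannot reach $m_k$ at a time $t\le T$, by Lemmas 4.3 and 5.4. So the triplet solves P on $(0,T)$, and $u_k\ge\lambda_T$ there. Lemma 4.1 and a diagonal argument over $T=1,2,\dots$ give a global weak solution. ∎

## 6. Large-time behavior of the free boundary

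Let $n\ge2$ and let $\{\tau,u,v\}$ be a global weak solution. Let $\chi$ be the indicator of $G_\infty$. Put $u_R(t,x)=u(R^2t,Rx)$, and define $v_R,\chi_R$ in the same way. We first identify the limit in measure. We then exclude small islands and thin fingers, which convergence in measure would not detect.

**Lemma 6.1.** *Problem (2.1) has a unique solution. As $R\to\infty$, both $u_R$ and $\gamma v_R$ tend to $W_t$ in $L^2_{\rm loc}$, and $\chi_R\rightharpoonup\mathbf 1_{\{W>0\}}$. The function $W_t$ is continuous and positive on $\{W>0\}$. The function $\tau_\infty$ has the properties stated in Theorem 2.3.*

*Proof.* Use (3.3) with $\Phi(z)=(z-g)^2$, and then with $\Phi(z)=(2\varepsilon-z)_+^2$ and $z_1=\bar u$. On each bounded set we obtain
$$\int\big(|\nabla u_R|^2+|\nabla v_R|^2+R^2(u_R-\gamma v_R)^2\big)\le C,\qquad\int_{\{\gamma v_R\le2\varepsilon\}}|\nabla v_R|^2\le C\varepsilon .\tag{6.1}$$
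By (5.1), the measure $D_xu_R-\nabla u_R$ has local mass $O(1/R)$. By (S3), in $D/R$,
$$\partial_t(u_R+v_R+\chi_R)=\operatorname{div}(\nabla u_R+\kappa_2\nabla v_R)\tag{6.2}$$
with zero initial data.

Along a subsequence, let $U$, $U_2$ and $\chi_\infty$ be the weak limits of $u_R$, $u_R^2$ and $\chi_R$. Since $u_R$ is bounded in $L^1_tBV_x$, its spatial mollifications approximate it uniformly in $L^1_{\rm loc}$. By (6.2), spatial mollifications of $u_R+v_R+\chi_R$ are compact in $(0,\infty)\times\mathcal C$. We may therefore pass to the limit in the product of these two functions. Since $\chi_Ru_R=u_R$, this gives
$$a_*U_2+U=a_*U^2+\chi_\infty U .$$
As $U_2\ge U^2$ and $\chi_\infty\le1$, the convergence of $u_R$ is strong and $\chi_\infty U=U$. Also $\nabla u_R\rightharpoonup\nabla U$, and $U=g$ outside $\mathcal C$.

To identify the flux of $v$, set $y_R=(\gamma v_R-2\varepsilon)_+\min(u_R/\varepsilon,1)$. Since $y_R\le Cu_R/\varepsilon$, (5.1) gives $\nabla y_R\rightharpoonup\nabla(U-2\varepsilon)_+$. The set $\{u_R<\varepsilon,\ \gamma v_R>2\varepsilon\}$ has locally vanishing measure. So (6.1) gives
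$$\|\nabla y_R-\gamma\nabla v_R\|_{L^1_{\rm loc}}\le C\sqrt\varepsilon+o(1).$$
Hence $\gamma\nabla v_R\rightharpoonup\nabla U$.

It follows that $W=\int_0^tU$ satisfies $a_*W_t-\kappa_*\Delta W=-\chi_\infty$ in $\mathcal C$. Since $\chi_\infty$ is nondecreasing in time, it equals $1$ on $\{W>0\}$. By interior $W^{2,1}_p$ regularity, it vanishes a.e. on $\{W=0\}$. This is (2.1).

The nonlinearity in (2.1) is monotone, so an energy estimate with weight $e^{-|x|}$ gives uniqueness. Hence the whole family converges, and $W(R^2t,Rx)=R^2W(t,x)$.

The function $W$ is continuous, and $\nabla W$ is continuous in $\mathcal C$. The function $U=W_t$ is caloric in $\{W>0\}\cap\{x\in\mathcal C\}$ and continuous up to $\partial\mathcal C$ for $t>0$. If it vanished at such a point $(t,x)$, the strong maximum principle would give $U(t',x)=0$ for $\tau_\infty(x)<t'<t$. Then $W(t,x)=0$, a contradiction.

Since $W(1,\cdot)>0$ near the origin, $\tau_\infty$ is finite. Since $\kappa_*\Delta W\ge1$ where $W>0$ in $\mathcal C$, and $W\le gt$, the maximum principle gives $\tau_\infty(x)\ge\operatorname{dist}(x,\partial\mathcal C)^2/(2n\kappa_*g)$ in $\mathcal C$. Upper semicontinuity of $\tau_\infty$ follows from the continuity of $W$.

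For lower semicontinuity in $\mathcal C$ we use Caffarelli's argument [6]. Let $(t_1,x_1)\in\{W>0\}$ be near a given free boundary point, and let $|e|=1$. The function
$$\Lambda W_t-\partial_eW-W+\frac{|x-x_1|^2+t_1-t}{2n\kappa_*+a_*}$$
is annihilated by $a_*\partial_t-\kappa_*\Delta$ in $\{W>0\}$. Its lower limit on the free boundary is nonnegative. For large $\Lambda$ it is also nonnegative on the parabolic boundary of a fixed small backward cylinder at $(t_1,x_1)$, because $W_t\ge c>0$ where $|\nabla W|+W$ is not small. Hence $\Lambda W_t\ge|\nabla W|$ near the free boundary point, and lower semicontinuity follows. ∎

The next two lemmas use the Sobolev inequality in $BV$, in the spirit of Maz'ya's inequality with a boundary term [14]. For $y\ge0$ of bounded support it gives
$$|\{y>\sigma\}|\le C\sigma^{-1-1/n}\Big(\sup_t\int y\,dx\Big)^{1/n}\int|D_xy| .\tag{6.3}$$
Below, $b>1$ denotes a fixed constant.

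**Lemma 6.2.** *For $0<k\le g/2$ there are $\varepsilon,R_0>0$ with the following property. Let $R\ge R_0$ and $t>4R^2$. If the set $\{\min(u,\gamma v)<2k\}$ has measure at most $\varepsilon R^{n+2}$ in $(t-4R^2,t)\times B_{2R}(x_0)$, then $x_0\in\Omega(t)$.*

*Proof.* Rescale parabolically to $R=1$. Put $k_j=k(1+2^{-j})$. Let $Z_j$ be the backward cylinder of radius $1+2^{-j}$, and let $A_j=|\{\min(u,\gamma v)<k_j\}\cap Z_j|$. This set includes all uncarbonated points of $Z_j$.

Take a cutoff $\psi$ for $Z_j$ that equals one on $Z_{j+1}$ and vanishes during an initial time interval of length $c2^{-j}$. The points of the base of $Z_j$ that are still uncarbonated after that interval have measure at most $C2^jA_j$. This bounds the $\mu$-integrals in (3.3) and (5.1).

Put $z=(k_j-u)_+$ and $z'=(k_j-\gamma v)_+$, both equal to $k_j$ on the uncarbonated set. From (3.3) with $\Phi=(k_j-\cdot)_+^2$, and from (5.1) applied to $z^2-k_j^2$, we get
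$$\sup_t\int\psi^2z^2+\int|D_x(\psi^2z^2)|+R^2\int\psi^2(z-z')^2\le Cb^jA_j .$$
Where $\min(u,\gamma v)<k_{j+1}$, either $z$ or $|z-z'|$ exceeds $k2^{-j-2}$. By (6.3), after enlarging $b$,
$$A_{j+1}\le Cb^j\big(A_j^{1/n}+R^{-2}\big)A_j .$$
For small $\varepsilon$ and large $R$, induction gives $A_j\le\varepsilon b^{-(n+3)j}$ up to the first $j$ with $b^j>R$.

In the original variables, $\{u<k\}$ therefore has measure at most $1/R$ in $(t-R^2,t)\times B_R(x_0)$. For any fixed small $\varrho$ and large $R$, it follows that $\sup_{B_\varrho(x_0)}w_{[t-1,t]}\ge k/2$. If $x_0\notin\Omega(t)$, this contradicts (4.2) and Lemma 5.1. ∎

**Lemma 6.3.** *For $A>0$ there are $\varepsilon,R_0>0$ with the following property. If $R\ge R_0$, $t\le AR^2$, $B_{2R}(x_0)\subset D$ and $|\Omega(t)\cap B_{2R}(x_0)|\le\varepsilon R^n$, then $x_0\notin\Omega(t)$.*

*Proof.* With balls centered at $x_0$, put
$$Y(\rho)=|\Omega(t)\cap B_\rho|,\qquad\mathcal E(\rho)=\int_0^t\!\int_{B_\rho}(u^2+v^2).$$
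Let $\psi(x)$ be a cutoff between $B_{\rho-d}$ and $B_\rho$. From (3.3) with $\Phi=z^2$ and $z_1=\bar u$, on the time interval $(0,t)$,
$$\int\psi^2\big(|\nabla u|^2+|\nabla v|^2+(u-\gamma v)^2\big)+\int\psi^2\bar u\,d\mu\le Cd^{-2}\mathcal E(\rho).\tag{6.4}$$
The Sobolev inequality in $BV$ gives $\int\psi^2u^2\le CY(\rho)^{1/n}\int|D_x(\psi^2u^2)|$. Together with (5.1) and (6.4), this yields
$$\mathcal E(\rho-d)\le C\big(1+Y(\rho)^{1/n}\big)^2d^{-2}\mathcal E(\rho).$$
Iterating with steps of length $C(1+Y(\rho)^{1/n})$, we get
$$\mathcal E(\rho-d)\le C\exp\Big(-\frac{cd}{1+Y(\rho)^{1/n}}\Big)\mathcal E(\rho),\qquad\mathcal E(\rho)\le CtY(\rho).$$

Testing the mass balance (6.2) with a cutoff, and using (6.4), gives $Y(\rho-3d)\le Cd^{-2}\big(tY(\rho)\,\mathcal E(\rho-d)\big)^{1/2}$. Hence
$$Y(\rho-3d)\le\frac{Ct}{d^2}\exp\Big(-\frac{cd}{1+Y(\rho)^{1/n}}\Big)Y(\rho).\tag{6.5}$$

Put $\ell_j=2^{-j}\varepsilon^{1/n}R$, $\rho_0=2R$ and $\rho_{j+1}=\rho_j-3\sqrt{R\ell_j}$. For small $\varepsilon$ we have $\rho_j\ge3R/2$, and (6.5) gives $Y(\rho_j)\le\ell_j^n$ up to the first $j$ with $\ell_j<1$. So $Y(3R/2)\le1$. One more use of (6.5) gives $Y(R)\le Ce^{-cR}$.

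Finally, consider unit cylinders centered over $B_{R-1}$ and cut off at time $t$. Let $z=(u-k_j)_+$ with $k_j=k(1-2^{-j})$. Let $A_j$ be the measure of $\{z>0\}$ in the cylinder of radius $(1+2^{-j})/2$. Use (3.2) with $\Phi=z^2/2$ and $z_1=\bar u$. The boundary term is at most $-\int\bar z\psi^2d\mu$, which controls the jump in (5.1) because $\bar z^2/\bar u\le\bar z$. Thus
$$\sup_t\int\psi^2z^2+\int|D_x(\psi^2z^2)|\le Cb^jA_j .$$
By (6.3), $A_{j+1}\le C(b^jk^{-2}A_j)^{1+1/n}$ after enlarging $b$. So $A_j\to0$ if $A_0\le ck^{2(n+1)}$.

Since $A_0\le2Y(R)$, we obtain $u\le Ce^{-cR}$ in $(0,t)\times B_{R-1}$. For large $R$, no ray can reach $x_0$ from $K$ within the time $AR^2$. ∎

### 6.1. Proof of Theorem 2.3

Let $R\to\infty$ and $x_R\to x$.

If $t>\tau_\infty(x)$, then $W_t$ has a positive lower bound on a small cylinder about $(t,x)$. Lemmas 6.1 and 6.2 give $\tau(Rx_R)<R^2t$ for large $R$.

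If $0<t<\tau_\infty(x)$, then $x\in\mathcal C$ and $W=0$ near $(t,x)$. Since $\chi_R$ is monotone in time, $\chi_R(t,\cdot)\to0$ in $L^1$ near $x$. Lemma 6.3 gives $\tau(Rx_R)\ge R^2t$ for large $R$.

Thus $\tau(R\,\cdot)/R^2\to\tau_\infty$ locally uniformly, which is the first assertion.

For the half-space $\mathcal C=\{x_n>0\}$, problem (2.1) is solved by Neumann's similarity solution. Its front is $x_n=2\lambda_*\sqrt{\kappa_*t/a_*}$, where $\sqrt\pi\lambda_* e^{\lambda_*^2}\operatorname{erf}\lambda_*=a_*g=g+h$.

If $\partial D$ lies in a slab, the preceding proof applies equally to any sequence of tangential translates of the solution. The convergence is therefore uniform along the wall. By (S5), $\Omega(t)$ cannot reach a greater depth without meeting all intermediate depths. This gives the last assertion. ∎

## A practical comment

The carbonation coefficient in Theorem 2.3 does not depend on the reaction rate $\alpha$, the exchange rate $\beta$, or bounded surface roughness. It does depend on the opening of a corner. For a convex corner, comparison in (2.1) with its two supporting half-planes gives
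$$\tau_\infty(x)\le\frac{a_*\operatorname{dist}(x,\partial\mathcal C)^2}{4\lambda_*^2\kappa_*}.$$
Asymptotically, the flat-wall formula is therefore only an upper bound for the time the front needs to reach a bar near an edge. The correct value is obtained from the single self-similar problem (2.1). These conclusions concern constant exposure and first-order kinetics.
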